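\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{On the minimum degree of minimal Ramsey graphs:\\ a short proof for multiple colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $s_r(K_k)$ be the least degree of a vertex in a graph that is minimal with the property that each $r$-colouring of its edges has a monochromatic $K_k$. Fox, Grinshpun, Liebenau, Person and Szab\'o proved that $s_r(K_k)=r^2\cdot\mathrm{polylog}\,r$ for fixed $k\geq 3$. We give a short, self-contained proof of their lower and upper bounds. The upper bound comes from a single conditioned random choice in an affine plane, the same for triangles and for larger cliques. It lowers their exponent of $\ln r$ from $8(k-1)^2$ to $k-1$, and a brief extra argument lowers it to $2$.
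\end{abstract}

\section{Introduction}

A graph is \emph{$r$-Ramsey for $K_k$} if its edges cannot be coloured with $r$ colours without creating a monochromatic $K_k$. It is \emph{$r$-Ramsey-minimal} if, in addition, none of its proper subgraphs is $r$-Ramsey for $K_k$. We write $s_r(K_k)$ for the least minimum degree of such a minimal graph.

Burr, Erd\H{o}s and Lov\'asz~\cite{BEL} found that $s_2(K_k)=(k-1)^2$. The main result of Fox, Grinshpun, Liebenau, Person and Szab\'o~\cite{FGLPS} is that, for fixed $k$, the growth in $r$ is quadratic up to logarithmic factors. It consists of the following two statements, of which we give a simpler proof.

\begin{theorem}\label{thm:triangle}
For some absolute constants $c,C>0$ and every $r\geq 2$,
\[ c\,r^2\ln r\leq s_r(K_3)\leq C\,r^2\ln^2 r. \]
\end{theorem}

\begin{theorem}\label{thm:general}
Let $k\geq 4$. For some $c,C>0$ depending only on $k$, and every $r\geq 3$,
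\[ c\,r^2\frac{\ln r}{\ln\ln r}\leq s_r(K_k)\leq C\,r^2(\ln r)^{k-1}. \]
\end{theorem}

In~\cite{FGLPS} the last exponent is $8(k-1)^2$. The proof there imports the signal senders of R\"odl and Siggers~\cite{RS}, two independence bounds of Shearer, and the construction of Dudek, Retter and R\"odl~\cite{DRR} for the Erd\H{o}s--Rogers problem. Triangles need a separate, iterated use of the Local Lemma.

Later proofs give better bounds with heavier tools. Guo and Warnke~\cite{GW} obtained $s_r(K_3)=\Theta(r^2\ln r)$ by the semi-random method. Very recently Dunn and Liebenau~\cite{DL} reached the same order for all $k$, by packing the graphs of Morris, Sahasrabudhe and Verstraete~\cite{MSV}. We do not recover these sharp results. We do recover the following bound of Attwa, Mattheus, Szab\'o and Verstraete~\cite{AMSV}. Their proof randomly refines a pencil of Hermitian unitals and then applies the work of Mubayi and Verstraete~\cite{MV}, which combines Chernoff's bound, Janson's inequality and the Local Lemma.

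\begin{theorem}\label{thm:square}
Let $k\geq 3$. For some $C=C(k)$ and every $r\geq 2$, we have $s_r(K_k)\leq C\,r^2\ln^2 r$.
\end{theorem}

\textbf{Tools.}
We keep the framework of~\cite{FGLPS}. From now on $r,k\geq 2$, and the clique to be avoided is $K_{k+1}$. An edge-colouring with colours in $[r]$ is \emph{good} if it has no monochromatic $K_{k+1}$. A \emph{pattern} on $V$ is a graph on $V$ with a good colouring. Equivalently, it is a list $G_1,\dots,G_r$ of edge-disjoint $K_{k+1}$-free graphs on $V$.

\begin{definition}
A pattern $G_1,\dots,G_r$ on $V$ is \emph{forcing} if, for every partition $V=V_1\cup\dots\cup V_r$ into possibly empty parts, some $G_i[V_i]$ contains a $K_k$. The least number of vertices of a forcing pattern is denoted by $P_r(k)$.
\end{definition}

\begin{theorem}[\cite{FGLPS}]\label{thm:reduction}
If $r,k\geq 2$, then $s_r(K_{k+1})=P_r(k)$.
\end{theorem}

We prove this theorem as well. In place of positive and negative signal senders with distant signal edges, we need one negative sender with adjacent signal edges, which is quick to build.

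The main simplification is in the upper bound on $P_r(k)$. We give each colour its own $O(\ln r)$ directions in an affine plane. Any directions will do, so edge-disjointness costs nothing. We then select edges and labels at random, and \emph{condition} on the absence of two small configurations. A union bound finishes the proof. Several ingredients are borrowed. Random $k$-partite graphs on lines are due to Dudek and R\"odl~\cite{DR}, and thinning their edges to Wolfovitz~\cite{W} and to~\cite{DRR}. The division of lines into blocks and the density of the thinning follow~\cite{MV}. We analyse the conditioned measure by the argument that Boppana and Spencer~\cite{BS} gave for Janson's inequality.

The only combinatorial results used without proof are Ramsey's theorem and its quantitative form~\cite{ES}: a $K_k$-free graph with independence number $\alpha$ has fewer than $\binom{\alpha+k-1}{k-1}\leq(\alpha+1)^{k-1}$ vertices.

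\textbf{Organisation.}
Section~\ref{sec:reduction} contains the proof of Theorem~\ref{thm:reduction}. The lower bounds are proved in Section~\ref{sec:lower} and the upper bounds in Section~\ref{sec:upper}. Section~\ref{sec:remarks} treats growing $k$ and poses a question.

\section{Reducing to $P_r(k)$}\label{sec:reduction}

Theorem~\ref{thm:reduction} is the combination of Lemmas~\ref{lem:easy} and~\ref{lem:hard}. The first is proved as in~\cite{FGLPS}.

\begin{lemma}\label{lem:easy}
$s_r(K_{k+1})\geq P_r(k)$.
\end{lemma}

\begin{proof}
Let $v$ be a vertex of an $r$-Ramsey-minimal graph $G$ for $K_{k+1}$. Then $G-v$ has a good colouring, which induces a pattern on $N(v)$. If a partition $V_1,\dots,V_r$ showed that this pattern is not forcing, then giving colour $i$ to the edges from $v$ to $V_i$ would complete a good colouring of $G$. Hence $\deg(v)\geq P_r(k)$.
\end{proof}

A \emph{cycle} of length $\ell$ in a hypergraph consists of distinct vertices $v_1,\dots,v_\ell$ and distinct edges $e_1,\dots,e_\ell$ with $v_i,v_{i+1}\in e_i$, indices taken modulo $\ell$. Call a hypergraph \emph{sparse} if it has no cycle of length two or three. We use a classical fact, a short proof of which is included at the end of Section~\ref{sec:upper}.

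\begin{lemma}[Erd\H{o}s and Hajnal~\cite{EH}]\label{lem:EH}
For all $m,r\geq 2$ there is a sparse $m$-uniform hypergraph in which every $r$-colouring of the vertices makes some edge monochromatic.
\end{lemma}

The graph in the next lemma is a negative signal sender. This notion, and the idea of building senders from sparse hypergraphs and critical examples, come from~\cite{BEL,BNR,RS}.

\begin{lemma}\label{lem:sender}
There is a graph $S$ with an induced path $xzy$ such that $S$ has a good colouring, and every good colouring of $S$ gives $zx$ and $zy$ different colours.
\end{lemma}

\begin{proof}
By Ramsey's theorem there is a largest $m$ such that $K_{m+1}$ has a good colouring, and $m\geq 2$. In a good colouring of $K_{m+1}$, the $m$ edges at a vertex never all have the same colour. Otherwise we could duplicate that vertex and join the two copies in another colour, obtaining a good colouring of $K_{m+2}$.

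The \emph{cone} of an $m$-uniform hypergraph is the graph formed by taking a new vertex $z$ and making $e\cup\{z\}$ a clique for each edge $e$. If the hypergraph is sparse, then every clique of the cone lies in one of the sets $e\cup\{z\}$. The cone of the hypergraph from Lemma~\ref{lem:EH} has no good colouring, since the edges from $z$ to some $e$ would all have the same colour.

Starting from that hypergraph, repeat the following step while possible: take a vertex $x$ that lies in at least two edges, and replace it in one of them by a new vertex $y$. This preserves sparseness. At the end the edges are disjoint, so the cone has a good colouring. Thus some step passes from a hypergraph $\cH$ whose cone has no good colouring to one whose cone $S$ has a good colouring. For the vertices $x,y$ of this step, $xzy$ is an induced path in $S$.

Suppose that a good colouring of $S$ gives $zx$ and $zy$ the same colour. Identify $y$ with $x$ again. No other edges merge, because $\cH$ has no cycle of length two. We obtain a colouring of the cone of $\cH$ that is good on every $e\cup\{z\}$, and is therefore good. This is a contradiction.
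\end{proof}

\begin{lemma}\label{lem:hard}
$s_r(K_{k+1})\leq P_r(k)$.
\end{lemma}

\begin{proof}
Take a forcing pattern on a set $V$ of size $P_r(k)$. For every colour $i$, join every two vertices of $V$ by a path of length three in colour $i$ with new inner vertices. Let $W$ be the resulting vertex set. At each $w\in W$ attach $r$ pendant edges, one of each colour. Call the graph $B$ and its colouring $\phi$. No added edge lies in a triangle, so $\phi$ is good.

Whenever a pendant edge and another edge of $B$ meet and differ in colour, they form an induced path. Glue a new copy of $S$ onto each such path, along $xzy$, and call the result $F$. Every clique of $F$ lies in $B$ or in one copy of $S$. By permuting the colours in a good colouring of each copy, we can therefore extend $\phi$ to a good colouring of $F$.

Now let $\chi$ be any good colouring of $F$. For $w\in W$, let $\pi_w(i)$ be the $\chi$-colour of the pendant edge at $w$ whose $\phi$-colour is $i$. The copies of $S$ ensure that $\pi_w$ is a permutation of $[r]$. They also ensure that an edge $f$ of $B$ at $w$ avoids all the colours $\pi_w(j)$ with $j\neq\phi(f)$, so
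\[ \chi(f)=\pi_w(\phi(f)). \]
Following the added path of colour $i$, we get $\pi_u(i)=\pi_{u'}(i)$ for all $u,u'\in V$. Hence, after renaming the colours, $\chi$ agrees with $\phi$ on the edges inside $V$.

Finally, add a vertex $v$ with neighbourhood $V$. Any colouring of the new edges partitions $V$ into $r$ parts. As the pattern is forcing, no good colouring of $F$ extends to a good colouring of $F+v$. So $F+v$ is $r$-Ramsey for $K_{k+1}$ and $F$ is not. An $r$-Ramsey-minimal subgraph of $F+v$ must then contain $v$, whose degree is at most $|V|$.
\end{proof}

\section{Bounding $P_r(k)$ from below}\label{sec:lower}

As in~\cite{FGLPS}, we remove a large $K_k$-free set for one colour after another. Following Dudek and Mubayi~\cite{DM}, each such set is a neighbourhood or an independent set. Implied constants in this section depend only on $k$.

Put $h(x)=\ln x$ if $k=2$, and $h(x)=\ln x/\ln\ln x$ if $k\geq 3$. For large $x$, the function $h$ is increasing and $h(\sqrt x)\geq h(x)/2$. The next lemma is due to Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} for $k=2$ and to Shearer~\cite{Sh} for $k\geq3$. We give Shearer's argument in the form used by Alon~\cite{A}, which covers both cases.

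\begin{lemma}\label{lem:shearer}
There is $c=c(k)\in(0,1)$ such that, for all large $\Delta$, every $K_{k+1}$-free graph with $n$ vertices and maximum degree at most $\Delta$ has an independent set of size at least $c\,n\,h(\Delta)/\Delta$.
\end{lemma}

\begin{proof}
We first show that if a $K_k$-free graph $X$ has $Z$ independent sets, with $Z$ large, then their average size is $\Omega(h(Z))$. For $k=2$ the graph has no edges, and the average is $\frac12\log_2Z$. Let $k\geq3$. The independence number of $X$ is at most $\log_2Z$, so $X$ has fewer than $M=(1+\lfloor\log_2Z\rfloor)^{k-1}$ vertices. Put $s=\ln(Z/2)/\ln M=\Omega(h(Z))$. At most $M^s=Z/2$ vertex sets have size at most $s$, so the average is at least $s/2$.

Let $I$ be a uniformly random independent set of the given graph, and for each vertex $v$ put
\[ Y_v=\Delta\,|I\cap\{v\}|+|I\cap N(v)|. \]
Condition on $J=I\setminus(N(v)\cup\{v\})$. The neighbours of $v$ that have no neighbour in $J$ induce a $K_k$-free graph $X$, say with $Z$ independent sets. The set $I\setminus J$ is uniform among $Z+1$ possibilities, namely these sets and $\{v\}$. If $Z<\sqrt\Delta$, the first term of $Y_v$ has conditional mean at least $\sqrt\Delta/2$. Otherwise the second has conditional mean $\Omega(h(Z))=\Omega(h(\Delta))$. Thus $\EE Y_v=\Omega(h(\Delta))$, and the lemma follows from $\sum_vY_v\leq2\Delta|I|$.
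\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:triangle} and~\ref{thm:general}]
By Lemma~\ref{lem:easy} it is enough to show that $P_r(k)=\Omega(r^2h(r))$. Adjusting the constant, we may assume that $r$ is large. Put $g=\sqrt{h(r)}$.

Every $K_{k+1}$-free graph on $n\geq r/2$ vertices has a $K_k$-free set of size at least $\frac c2g\sqrt n$. To see this, let $\Delta=g\sqrt n\geq\sqrt r$. If some vertex has degree greater than $\Delta$, take its neighbourhood. Otherwise apply Lemma~\ref{lem:shearer}, noting that $h(\Delta)\geq g^2/2$. Deleting such a set lowers $\sqrt n$ by at least $cg/4$.

Now take a forcing pattern on $V$. For $i=1,\dots,\lfloor r/2\rfloor$, delete a largest set $V_i$ of remaining vertices that is $K_k$-free in $G_i$. At least $r/2$ vertices remain at all times. Otherwise we could give each remaining vertex its own unused colour, and the pattern would not be forcing. Therefore $\sqrt{|V|}\geq\lfloor r/2\rfloor\,cg/4$.
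\end{proof}

\section{Packing critical graphs in an affine plane}\label{sec:upper}

Following~\cite{FGLPS}, call an $n$-vertex graph \emph{critical} if it is $K_{k+1}$-free and every set of at least $n/r$ vertices contains a $K_k$. Any $r$ edge-disjoint critical graphs on the same vertex set form a forcing pattern, as one sees by looking at the largest part of a partition.

Our vertex set is the plane $\F_q^2$. Its lines fall into $q+1$ \emph{directions}, each consisting of $q$ parallel lines. For a set $D$ of directions, let $H_D$ be the graph joining two points when the line through them has its direction in $D$. Disjoint sets of directions give edge-disjoint graphs. Set
\[ \sigma=\frac1{8k^2}\qquad\text{and}\qquad d=\big\lceil 5k\sigma^{-k}\ln(2er)\big\rceil. \]
Given an integer $t\geq d$, we always let $q$ be the power of two with
\begin{equation}\label{eq:q}
2ktr\leq q<4ktr.
\end{equation}

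\begin{lemma}\label{lem:main}
Let $t=\lceil(2kd)^{k/2}\rceil$. For every set $D$ of $d$ directions, $H_D$ has a critical spanning subgraph.
\end{lemma}

Since $rd\leq q$, there are $r$ disjoint sets of $d$ directions. So Lemmas~\ref{lem:hard} and~\ref{lem:main} give
\[ s_r(K_{k+1})\leq P_r(k)\leq q^2=O_k\big(r^2(\ln r)^k\big). \]
This is the upper bound of Theorem~\ref{thm:triangle} when $k=2$, and that of Theorem~\ref{thm:general} when $k\geq3$.

The next lemma is needed only for Theorem~\ref{thm:square}. Call $D$ \emph{generic} if no $K_4$ in $H_D$ has its edges in six different directions.

\begin{lemma}\label{lem:generic}
Let $t=2^{k+2}d$, and let $r$ be large in terms of $k$. Then there are $r$ disjoint generic sets of $d$ directions, and for each such set $D$ the graph $H_D$ has a critical spanning subgraph.
\end{lemma}

Here $q^2=O_k(r^2\ln^2r)$. Theorem~\ref{thm:square} follows in the same way, with small values of $r$ absorbed into the constant.

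\subsection{Proofs of the lemmas}

\textbf{Conditioning on the absence of forbidden sets}

Let $R$ be a random subset of a finite set. Each element is included independently, with its own probability in $(0,1)$. Write $w(A)=\PP(A\subseteq R)$, and say that $R$ \emph{avoids} a family of sets if it contains no member of that family.

\begin{lemma}\label{lem:condition}
Let $\cF$ (the forbidden sets) and $\cT$ (the targets) be disjoint families of non-empty sets. Suppose that every $T\in\cT$ satisfies
\begin{equation}\label{eq:overlap}
\sum_{\substack{A\in\cF\cup\cT\\ A\neq T,\ A\cap T\neq\emptyset}}w(A\setminus T)\leq\frac12.
\end{equation}
Then $\PP(R\text{ avoids }\cT\mid R\text{ avoids }\cF)\leq\exp\big(-\frac12\sum_{T\in\cT}w(T)\big)$.
\end{lemma}

\begin{proof}
Order the targets. Fix a target $T$, and let $\cA$ consist of the forbidden sets and the earlier targets. By the chain rule it suffices to prove that $\PP(T\subseteq R\mid R\text{ avoids }\cA)\geq w(T)/2$.

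Let $E$ be the event that $R$ contains no $A\in\cA$ disjoint from $T$. Let $E'$ be the event that $R$ contains no set $A\setminus T$ with $A\in\cA$ meeting $T$. For any set $B$, conditioning on $B\subseteq R$ amounts to replacing $R$ by $R\cup B$, which cannot make $E$ more likely. Hence $\PP(B\subseteq R\mid E)\leq w(B)$, and \eqref{eq:overlap} gives $\PP(E'\mid E)\geq1/2$. The event $E\cap E'$ depends only on $R\setminus T$ and implies that $R$ avoids $\cA$. Therefore
\[
\PP(T\subseteq R\text{ and }R\text{ avoids }\cA)\geq w(T)\,\PP(E\cap E')\geq\frac{w(T)}2\,\PP(E)\geq\frac{w(T)}2\,\PP(R\text{ avoids }\cA).\qedhere
\]
\end{proof}

\textbf{A critical graph along any $d$ directions}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
A \emph{label} is a triple $(x,a,i)\in\F_q^2\times D\times[k]$. It records that the point $x$ belongs to part $i$ of its line in direction $a$. Form $R$ by independently taking each label with probability $\sigma$ and each edge of $H_D$ with probability $p=t^{-2/k}$. Let $\cF$ consist of
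\begin{itemize}
\item[(a)] the pairs of labels $\{(x,a,i),(x,a,j)\}$ with $i\neq j$, and
\item[(b)] the edge sets of the non-collinear triangles of $H_D$.
\end{itemize}
Condition on $R$ avoiding $\cF$. Put an edge $xy$ of direction $a$ into $G$ if $R$ contains $xy$ together with labels $(x,a,i)$ and $(y,a,j)$ for some $i\neq j$. By (b) every clique of $G$ lies on a line, and by (a) every line induces a $k$-partite graph. So $G$ is $K_{k+1}$-free.

Let $u=2ktq$, so that $u\leq q^2/r$ by \eqref{eq:q}. Fix a set $U$ of $u$ points. We bound the probability that $G[U]$ has no $K_k$. For each $a\in D$, cut the points of $U$ on each line of direction $a$ into \emph{blocks} of size $kt$, leaving fewer than $kt$ points over on each line. This gives at least $q$ blocks, of which we keep exactly $q$. Split each block into $k$ sets $U_1,\dots,U_k$ of size $t$. Every choice of $x_1\in U_1,\dots,x_k\in U_k$ defines a target
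\[ T=\{x_ix_j:i<j\}\cup\{(x_i,a,i):i\in[k]\}. \]
If $R$ contains a target, then $G[U]$ contains a $K_k$. There are $dq$ blocks in all, so
\begin{equation}\label{eq:weight}
\frac12\sum_Tw(T)=\frac12\,dq\,t^k\sigma^kp^{\binom k2}=\frac12\,dq\,t\,\sigma^k>u\ln(2er).
\end{equation}

To verify \eqref{eq:overlap}, fix a target $T$. Three kinds of set $A$ can meet it.

\emph{Sets of type (a).} Each of the $k$ labels in $T$ lies in $k-1$ such pairs, and the other label of the pair is outside $T$. These sets contribute $k(k-1)\sigma\leq1/8$.

\emph{Sets of type (b).} A non-collinear triangle has at most one edge in $T$. An edge $xy$ lies in at most $d^2$ such triangles, since the third vertex is determined by its directions from $x$ and from $y$. As $p\leq1/(2kd)$, these sets contribute at most $\binom k2d^2p^2\leq1/8$.

\emph{Other targets.} A target $A\neq T$ meeting $T$ comes from the same direction and the same block. It differs from $T$ in $j$ points, where $1\leq j\leq k-1$, and there are at most $(kt)^j$ such targets for each $j$. The set $A\setminus T$ consists of $j$ labels and $j(2k-j-1)/2\geq jk/2$ edges, so $w(A\setminus T)\leq(\sigma/t)^j$. These sets contribute at most $\sum_{j\geq1}(k\sigma)^j\leq1/8$.

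By Lemma~\ref{lem:condition} and \eqref{eq:weight}, the graph $G[U]$ is $K_k$-free with probability less than $(2er)^{-u}$. By \eqref{eq:q}, the number of sets $U$ is $\binom{q^2}u\leq(eq^2/u)^u\leq(2er)^u$. The family $\cF$ does not depend on $U$, so a union bound shows that $G$ is critical with positive probability.
\end{proof}

\textbf{Lowering the exponent to two}

Generic directions play the part that the absence of O'Nan configurations in the Hermitian unital plays in~\cite{MV,AMSV}.

\begin{proof}[Proof of Lemma~\ref{lem:generic}]
Consider four points $x,y,z,v$ that span six different directions. The directions of the five pairs other than $zv$ determine that of $zv$. Indeed, a translation and a scaling put $x$ and $y$ in prescribed positions, and then each of $z$ and $v$ is the intersection of two known lines. So a generic set of fewer than $d$ directions stays generic when we add any direction outside a set of at most $d^5$ exceptions. For large $r$ we have $rd+d^5\leq q$, and the $r$ sets can be chosen greedily.

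If $D$ is generic, then a non-collinear triangle $xyz$ of $H_D$ has at most $6d$ common neighbours. For if $v$ is one, two of the pairs among $x,y,z,v$ have the same direction. So $v$ lies on the line of a side of the triangle, or on the line through a vertex parallel to the opposite side. Each of these six lines misses one of $x,y,z$, and that point has at most $d$ neighbours on it.

Now repeat the proof of Lemma~\ref{lem:main} with the new value of $t$, replacing the sets in (b) by the edge sets of the non-collinear copies of $K_{k+1}$ in $H_D$. Then $G$ is still $K_{k+1}$-free, and only the contribution of (b) to \eqref{eq:overlap} needs a new estimate.

A non-collinear $K_{k+1}$ sharing an edge with $T$ has $j$ vertices other than the $k$ points of $T$, where $1\leq j\leq k-1$. Choose first the shared points, then one vertex off their line, and then the remaining vertices. This shows that there are at most $2^kd^2(6d)^{j-1}$ such cliques. Each has $j(2k+1-j)/2\geq(j+1)k/2$ edges outside $T$, because $j(k+1-j)\geq k$. Their contribution is thus at most
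\[
\sum_{j\geq1}2^kd^2(6d)^{j-1}t^{-(j+1)}\leq2^{k+1}\frac{d^2}{t^2}\leq\frac18.\qedhere
\]
\end{proof}

\textbf{Sparse hypergraphs}

\begin{proof}[Proof of Lemma~\ref{lem:EH}]
Let $N$ be large in terms of $m$ and $r$. Take each $m$-subset of $[N]$ with probability $p=N^{1-m}\ln N$, and forbid the edge sets of cycles of length two and three. For $U\subseteq[N]$ of size $\lceil N/r\rceil$, let the targets be the singletons $\{e\}$ with $e\in\binom Um$. The sum in \eqref{eq:overlap} is $O(N^{m-2}p+N^{2m-3}p^2)=o(1)$. By Lemma~\ref{lem:condition}, conditionally on sparseness, $U$ contains no edge with probability at most $e^{-\Omega(N\ln N)}<2^{-N}$. So some sparse hypergraph has an edge inside every such $U$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Our constants grow quickly with $k$. For growing $k$, Fox et al.~\cite{FGLPS} also proved that $s_r(K_{k+1})\leq8k^6r^3$. For completeness, here is their argument, shortened by labelling the points independently.

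Let $q$ be the power of two with $k^2r\leq q<2k^2r$. For $b\in\F_q$, consider the $q^3$ lines of $\F_q^3$ with a direction vector $(1,a,a^2+b)$, where $a\in\F_q$. Different values of $b$ give disjoint families of lines. For fixed $b$, any three of these vectors have a non-zero Vandermonde determinant, so the lines form no triangle. On each line, label the points independently and uniformly from $[k]$, and join points with different labels. The resulting graph is $K_{k+1}$-free. If a set $U$ of at least $q^3/r$ points contains no $K_k$, then on every line some label is missing from $U$. Each point lies on $q$ lines, so this has probability at most
\[ k^{q^3}(1-1/k)^{q|U|}\leq(ke^{-k})^{q^3}<2^{-q^3}. \]
Thus every $b$ yields a critical graph, and Lemma~\ref{lem:hard} gives $s_r(K_{k+1})\leq q^3\leq8k^6r^3$.

For fixed $k$, Theorem~\ref{thm:square} exceeds the upper bound of~\cite{GW,DL} by one factor of $\ln r$. It would be interesting to remove this factor by equally simple means.

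\begin{question}
Is there a choice of ground set, forbidden sets and targets for which Lemma~\ref{lem:condition} yields $P_r(k)=O_k(r^2\ln r)$?
\end{question}

\end{document}
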